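# A short proof that nested pseudotrees can be drawn with O(Δ²) slopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaplick, Da Lozzo, Di Giacomo, Liotta and Montecchiani proved that every nested pseudotree of maximum degree Δ has an embedding-preserving straight-line drawing with O(Δ²) slopes. We give a short proof whose only external drawing result is Fáry's theorem. The same proof gives the optimal bound O(Δ) when every inner vertex has degree at least three.

## 1. Introduction

Graphs are finite and simple. A *drawing* of a plane graph is a crossing-free straight-line drawing with the given embedding and outer face. A vertex is *outer* if it lies on the outer face, and *inner* otherwise. A *nested pseudotree* is a plane graph whose inner vertices induce a nonempty connected graph with at most one cycle. No other connectivity is assumed.

**Theorem.** *Every nested pseudotree of maximum degree Δ has a drawing with O(Δ²) slopes. If every inner vertex has degree at least 3, then O(Δ) slopes suffice.*

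**Previous results.** Keszegh, Pach and Pálvölgyi [5] showed that $2^{O(\Delta)}$ slopes suffice for all planar graphs. The bound is O(Δ⁵) for plane partial 3-trees [4], O(Δ) for partial 2-trees [7], and Δ−1 for outerplanar graphs with Δ ≥ 4 [6]. See [1] for a recent overview.

The first sentence of the theorem is the main theorem (Theorem 1) of Chaplick et al. [2], and theirs is the only proof I know. By a separate argument, not revisited here, they also draw every Halin graph other than $K_4$ with max{4, Δ} slopes.

Their proof of the main theorem uses SPQ-trees and five families of slopes. It treats 3-connected, 2-connected and 1-connected graphs in turn, relying on the partial 2-tree theorem of [7]. It then restores a deleted edge of the inner cycle by a recursion with eight cases.

**What is new.** The proof below needs no SPQ-trees, no distinction by connectivity, no recursion for the inner cycle, and no result on partial 2-trees. It rests on two observations.

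- A single rule with integer parameters draws the essential part of the graph with only O(Δ) slopes. This leaves a factor Δ to spare, so crude methods suffice for the rest.
- This rule draws rightmost paths straight. If the inner cycle is cut at its top vertex, an empty triangle is therefore available for closing it again.

The second sentence of the theorem also appears to be new. It covers all 3-connected nested pseudotrees. It is optimal up to a constant factor, since every drawing needs at least Δ/2 slopes.

Several ideas are retained from [2]: nested triangles over a horizontal line, thin rhombi for parts attached at two vertices, and arbitrary slopes for O(Δ) exceptional edges.

We use **Fáry's theorem** [3] in the following form: every plane graph has a drawing. If the outer boundary is a triangle, an affine map lets us prescribe that triangle.

## 2. Four lemmas

Throughout this section, all degrees are at most Δ.

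**Lemma 1 (pendant trees).** *A drawing with $k\ge1$ slopes can be extended by any pendant trees, in any prescribed embedding, using at most $(\Delta+1)k$ slopes in total.*

*Proof.* Insert Δ new slopes between any two cyclically consecutive old ones. Every angle of the drawing now contains Δ unused directions, enough for the first edges of the trees. At a new leaf, all directions but one are unused. So we can grow the trees edge by edge, making each edge short enough to avoid crossings. ∎

**Lemma 2 (polygons with chords).** *Let $H$ be a cycle $v_0v_1\dots v_n$ with non-crossing chords inside it. Given a segment for $v_0v_n$, the rest of $H$ can be drawn in the open half-strip perpendicular to this segment, on the side dictated by the embedding. The slopes come from a set of size $4\Delta+1$ that depends only on Δ and the slope of $v_0v_n$.*

*Proof.* Let $Q$ be a shortest path from $v_1$ to $v_{n-1}$ in $H-v_0-v_n$. It has no chords. Every other vertex of $H-v_0-v_n$ is cut off from $v_0$ and $v_n$ by an edge of $Q$.

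Erect a square on $v_0v_n$ and divide its opposite side into $2\Delta+1$ equal parts. Place $Q$, in order, in the interior of that side, with the neighbours of $v_0$ and $v_n$ at division points. The edges at $v_0$ and $v_n$ do not cross, because their ends do not interleave. They have at most $4\Delta$ possible slopes besides that of $v_0v_n$. Recurse on the parts cut off by the edges of $Q$. These edges are parallel to $v_0v_n$, and their open half-strips are disjoint. ∎

### Trees with legs

A *legged tree* is a rooted tree with additional edges, called *legs*. Each leg joins a tree vertex to one of the further vertices $z_0,\dots,z_m$, called its *foot*.

At each tree vertex, the edges other than the parent edge are ordered from left to right. Each such edge, together with everything below it, is a *branch*. In particular, a leg is a branch by itself. The legs are thus ordered from left to right, like the leaves of an ordered tree. We require:

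> The indices of the feet are non-decreasing in this order.

Drawings must respect these orders. If there is a leg below $v$, let $\ell(v)$ and $r(v)$ be the first and last foot below $v$. Call $v$ *wide* if there are at least two different feet below it.

**Lemma 3 (wide trees).** *Suppose that every tree vertex is wide and that the root has legs to $z_0$ and $z_m$. Then the legged tree has a drawing with O(Δ) slopes such that:*

1. *$z_0,\dots,z_m$ lie in this order on the x-axis, the root has height 1, and every edge descends strictly;*
2. *if $v$ has at least two branches, then the path from $v$ to $r(v)$ that always enters the last branch is straight.*

*Proof.* Suppress the vertices with only one branch. They are restored at the end by subdividing edges.

Each tree vertex $v$ will be the apex of a triangle $D(v)$ with base $\ell(v)r(v)$. We say that $v$ has *type* $(a,b)$ if, after translating and scaling,
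$$v=(0,1),\qquad \ell(v)=(-a,0),\qquad r(v)=(b,0).$$
The base and the type determine the position of $v$. Place the root at $(0,1)$ with type $(1,1)$, and proceed downwards.

*The rule.* Suppose that $v$, $\ell(v)$ and $r(v)$ have been placed, but no foot between $\ell(v)$ and $r(v)$ has. Use the coordinates above. Consider the feet of the legs at $v$, and the feet $\ell(c),r(c)$ for the children $c$ of $v$. Let $f_1,\dots,f_g$ be those strictly between $\ell(v)$ and $r(v)$, in order, so that $0\le g\le2\Delta$. Put $f_i$ at $(-2^{-i},0)$ for $i<g$, and put $f_g$ at $(0,0)$. Give each child $c$ the type $(a',b')$, where
$$a'=\begin{cases}a&\text{if $c$ starts the first branch of $v$,}\\ a+1&\text{if it does not, but }\ell(c)=\ell(v),\\ 1&\text{if }\ell(c)\ne\ell(v).\end{cases}$$
Define $b'$ in the same way from $b$, the last branch and $r$. At the end, insert the $z_i$ that have no leg on the axis, in order.

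*No crossings.* Let the base of $D(c)$ be the interval $[p,q]$. All $f_i$ lie in $(-1,1)$. Hence $a'\ge-p$, with equality exactly for the first branch, and $b'\ge q$, with equality exactly for the last. No branch is both first and last.

It follows that $c$ is lower than $v$, and that $D(c)$ and the edge $vc$ lie in the triangle $v\,\ell(c)\,r(c)$. They touch the open left side of this triangle only for the first branch, and its open right side only for the last. For different children these triangles have disjoint interiors, which the legs at $v$ avoid. By induction there are no crossings, and the orders are respected. For the last branch, $c$ lies on the segment $v\,r(v)$, which gives property 2.

*Few slopes.* By induction, $a-1$ is at most the number of legs with foot $\ell(v)$ that precede all legs below $v$. So $a\le\Delta$, and likewise $b\le\Delta$. In the coordinates of $v$, a leg at $v$ ends at $-a$, $b$, $0$ or $-2^{-i}$, which gives O(Δ) slopes. For an edge to a child $c$, the possibilities are as follows.

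| base of $D(c)$ | type of $c$ |
|---|---|
| $[-2^{-i},-2^{-i-1}]$ or $[-2^{-i},0]$ | $(1,1)$ |
| $[-a,-\frac12]$ or $[-a,0]$ | $(a,1)$ or $(a+1,1)$ |
| $[0,b]$ | $(1,b)$ or $(1,b+1)$ |
| $[-a,b]$ | $(a,b+1)$, $(a+1,b)$ or $(a+1,b+1)$ |

Each of the first three rows involves one parameter, and so gives O(Δ) slopes. In the last row, the first two types put $vc$ along a side of $D(v)$, which has O(Δ) possible slopes. The third type gives
$$c-v=\frac{(b-a,\,-2)}{a+b+2},$$
whose slope depends only on the integer $b-a$. ∎

A *broom* is a legged tree that has at least one leg and whose legs all have the same foot $z$.

**Lemma 4 (brooms).** *Every broom has a drawing with $z$ at $(0,0)$, the root at $(0,1)$, and all other vertices at heights strictly between 0 and 1. The slopes come from a set of size at most $4\Delta$ that depends only on Δ.*

*Proof.* At each vertex $v$ with a leg below it, choose a *central* branch. This is the leg $vz$ if it exists, and otherwise any branch containing a leg. Following central branches from $v$ leads to a leg. Number the legs from left to right by consecutive integers, so that the root leads to leg 0. Let $j(v)$ be the number of the leg to which $v$ leads. There are at most Δ legs, so $|j(v)|<\Delta$.

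We place $v$ on the ray $x=j(v)\,y$, $y>0$, at a height $h(v)$ determined from the root downwards. Let $L=3\Delta$. The $i$-th branch to the right of the central one leaves $v$ in direction $(L^i,-1)$. The $i$-th to the left leaves in direction $(-L^i,-1)$.

If such a branch contains a leg, its first vertex $c$ is thereby determined, and
$$\frac{h(v)}{h(c)}-1=\frac{j(c)-j(v)}{\pm L^i+j(v)}\in\left[\frac{3}{4L^{i}},\ \frac{1}{2L^{i-1}}\right].$$
Indeed, the numerator and denominator have the same sign, $1\le|j(c)-j(v)|\le L/3$, and $|j(v)|\le L^i/3$. These intervals are disjoint and decrease with $i$. So these children are lower than $v$, and on each side the farther ones are higher. Place the central child, if there is one, lower than all of them.

The subtree of a child $c$ lies at height at most $h(c)$, in the wedge at $z$ spanned by the rays of its legs. The wedges of different branches meet only in $z$. A non-central edge $vc$ can traverse the wedge of another child only if that child is central, or is nearer to the centre on the same side. The edge then passes above that child's subtree. So there are no crossings.

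Finally, grow the branches without legs from their reserved directions by short edges, as in Lemma 1. The directions $(j,1)$ with $|j|<\Delta$ and $(\pm L^i,-1)$ with $1\le i\le\Delta$ supply all the slopes needed. ∎

## 3. Proof of the theorem

Let $G$ be a nested pseudotree, and let $P$ be the graph induced by its inner vertices.

### Step 1. Augmentation

It suffices to draw a plane supergraph of $G$. The following additions raise degrees by at most a constant, and we keep the names $G$, $P$ and Δ.

First, make the outer boundary a cycle through all outer vertices. To do so, take a simple closed curve that visits every outer vertex, otherwise runs in the outer face, and encloses the rest of $G$. Add those of its arcs whose ends are not already adjacent. The outer vertices now induce a cycle with chords. Being connected, $P$ lies in a single face of that graph. Let $C=z_0z_1\dots z_m$ be the chordless cycle bounding this face, in counterclockwise order. We ignore everything outside $C$ until Step 6.

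The face inside $C$ at the edge $z_mz_0$ is incident with a vertex of $P$. Join a new inner vertex $\rho$ to that vertex and to $z_0$ and $z_m$, so that $\rho z_0z_m$ bounds a face. We take $\rho$ as the root. The left-to-right order at a vertex is the counterclockwise order starting after the parent edge. At $\rho$ it starts with $\rho z_0$.

Suppose that $P$ has a cycle $Z$. Let $s$ be the vertex of $Z$ nearest to $\rho$ in $P$. Let $u$ and $t$ be its left and right neighbours on $Z$. Every face between $C$ and $Z$ is incident with a vertex of $C$, since otherwise a cycle of $P$ would enclose it. So, using new inner vertices $u',s',t'$, we can add:

- a path of length two from $u$ through $u'$ to a vertex of $C$;
- paths $ss'd$ and $tt'd$ to a common vertex $d$ of $C$, such that $ss'dt't$ bounds a face.

Let $T=P-st$ if $Z$ exists, and $T=P$ otherwise. By planarity, $T$ and its edges to $C$ form a legged tree. If $Z$ exists, it encloses no leg, and therefore:

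**(∗)** The descending path $u\dots t\,t'd$ always enters the last branch that contains a leg. At $s$, the next branch containing a leg after the branch of $u$ is $ss'd$.

### Step 2. The skeleton

Let $v$ be wide, and suppose that some branch at $v$ has $z$ as its only foot. Let $B(v,z)$ consist of the first and last such branches and all branches between them. Since the feet are non-decreasing, $B(v,z)$ is a broom.

Replace every $B(v,z)$ by a single leg $vz$, and delete the remaining branches without legs. Call the result the *skeleton*. Its tree vertices are exactly the wide vertices of $T$, and they are still wide. Draw it by Lemma 3, and add the path $z_0\dots z_m$ along the axis.

### Step 3. Room for the edge $st$

Skip this step and Step 5 if $P$ is a tree. Let $K=B(w,d)$ be the broom containing $t'$.

If $u$ is not wide, then the whole branch of $u$ at $s$ belongs to $K$. So $K$ contains both $s$ and $t$, and we do nothing in this step.

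If $u$ is wide, then $w$ lies on the path $u\dots t$. Because of $u'$, the vertex $u$ has a leg in the skeleton, and hence at least two branches. By (∗) and property 2 of Lemma 3, the path $u\dots w\,d$ is straight, and it bounds a face together with the edge $su$ and the leg $sd$. This face is therefore a triangle with corners $s,u,d$. Add the segment $sw$, unless $w=u$. Now $swd$ bounds a triangular face. If $w=t$, the added segment is the edge $st$ itself.

### Step 4. Closing the cycle $C$

Let $v$ be a neighbour of $z_m$. We claim that the horizontal ray from $v$ to the right meets nothing except $z_m$ and its edges.

This is clear for $v=z_{m-1}$. Otherwise, suppose that the ray meets something else. Since all tree vertices are wide, we can descend from that point along edges to a foot other than $z_m$. This descent starts to the right of the leg $vz_m$ and ends to its left. So it crosses that leg, a contradiction. The symmetric claim holds for $z_0$.

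Move $z_0$ to $(-N,2)$ and $z_m$ to $(N,2)$. As $N\to\infty$, their edges tend to these horizontal rays. So for large $N$ there are no crossings, and the cyclic orders at their neighbours are unchanged. At $z_0$ and $z_m$, the edges are sorted by the heights of their other ends, both before and after the move.

Add the edge $z_0z_m$, which passes above everything else. We have used at most $2\Delta$ new slopes. The cycle $C$ is now a trapezoid or a triangle.

### Step 5. Closing the cycle $Z$

Add the leg $wd$ to $K$ as its first branch if it is missing, and identify it with the segment $wd$ already drawn. This leg divides the rest of $K+st$ into a left part and a right part.

On each side of the segment $wd$, take a thin empty triangle with side $wd$ and a new third corner. If $u$ is wide, use the face $swd$ on the right instead. In that case $t'$ belongs to the right part by (∗), so this face is the correct place for $st$.

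Each part, together with its triangle, is a connected plane graph bounded by that triangle. It is a tree plus O(Δ) further edges, because $K$ has at most $\Delta+1$ legs. Set its pendant trees aside. What remains has minimum degree at least 2 and satisfies
$$\sum_v(\deg v-2)=O(\Delta).$$
It is therefore a subdivision of a simple plane graph with O(Δ) edges: shorten each path through degree-two vertices to at most three edges. By Fáry's theorem, we can draw it in its triangle with O(Δ) slopes.

Erase the auxiliary edges and corners added in this step and in Step 3, keeping those that belong to $G$. The whole drawing still has only O(Δ) slopes.

### Step 6. Restoring the rest

*Pendant trees.* Restore the trees removed in Steps 2 and 5 by Lemma 1. This gives O(Δ²) slopes.

*Brooms.* Draw each remaining broom $B(v,z)$ by Lemma 4. Multiply all x-coordinates by $\varepsilon>0$. Then apply the orientation-preserving similarity that takes $(0,0)$ to $z$ and $(0,1)$ to $v$. As $\varepsilon\to0$, the image lies in an arbitrarily thin rhombus with diagonal $vz$. So one sufficiently small $\varepsilon$ lets all these brooms replace their legs without crossings.

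For this common $\varepsilon$, each broom uses a set of at most $4\Delta$ slopes determined by the slope of its leg. The legs have O(Δ) slopes, so the brooms need O(Δ²).

*The outside of $C$.* The part of $G$ beyond an edge of $C$, if there is one, is a cycle with chords. Draw it by Lemma 2. The open half-strips are disjoint because $C$ is convex. The edges of $C$ have three slopes, so this adds O(Δ) slopes.

We have drawn $G$, with its given embedding, using O(Δ²) slopes.

### The linear bound

Suppose that every inner vertex of the original graph has degree at least 3. Then there are no pendant trees to restore. A broom that is not a single leg contains a leaf of $T$ of degree at most 2 in $G$, and this leaf must be $u'$, $s'$ or $t'$. So at most three brooms need new slopes. Step 6 therefore adds only O(Δ) slopes. ∎
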